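# One extra dimension suffices for localization from sparse distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $n$ points in $\mathbb R^\ell$ from some of their pairwise distances, by minimizing the squared stress over configurations in $\mathbb R^k$ with $k>\ell$. The landscape was known to be benign only for complete or almost complete measurement graphs. We prove it for Erdős–Rényi graphs down to the sharp threshold at which the distances determine the points. For points drawn from a compactly supported density, this is the connectivity threshold. The result follows from a deterministic theorem for expanders, which also gives stability under noise.

## 1. Introduction

Let $y_1,\dots,y_n\in\mathbb R^\ell$ be unknown. On each edge of a graph $G$ we observe $q_{ij}=|y_i-y_j|^2+\xi_{ij}$, where $\xi$ is noise. The *squared stress* is
$$F(x)=\sum_{\{i,j\}\in G}\big(|x_i-x_j|^2-q_{ij}\big)^2,\qquad x_1,\dots,x_n\in\mathbb R^k .$$
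We regard $\mathbb R^\ell$ as the span of the first $\ell$ coordinate vectors of $\mathbb R^k$. Call $x$ *2-critical* if $\nabla F(x)=0$ and $\nabla^2F(x)\succeq0$. Call $x$ *exact* if $|x_i-x_j|=|y_i-y_j|$ for all pairs, measured or not.

### Previous results

For the complete graph without noise:

- Spurious local minima exist when $k=\ell$ [2, 3].
- Criscitiello, McRae, Rebjock and Boumal [3] proved that 2-critical points are exact when $k\gtrsim\ell+\sqrt{n\ell}$.
- Criscitiello [4] lowered this to $k\ge2(\ell+1)$.
- Yan and Zhao [5] reached the optimal bound $k\ge\ell+1$.

Complete data can also be handled by one eigendecomposition. The question motivating [3] is why the relaxation works in experiments on *sparse* random graphs. Incomplete graphs are left open in [4, 5], and stability under noise is left open in [5].

The best earlier landscape result for incomplete graphs that I know is in Criscitiello's thesis, as reported in [4, §2]. It allows the deletion of $r$ edges from the complete graph, for isotropic random points, if $k\gtrsim(1+r^3)(\ell+\log n)$. Some hypothesis is needed, since the statement for $k\ge\ell+1$ can fail when a single edge is missing [4, §1].

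Other guarantees for sparse random measurements use semidefinite programming [6] or a special initialization [7, 8]. The threshold for generic uniqueness, without a landscape statement, is in [9].

### New results

Fix $k>\ell\ge1$. "W.h.p." means with probability tending to 1 as $n\to\infty$.

**Theorem 1 (sharp threshold).** *Let the $y_i$ be independent with law $\rho$, let $G\sim G(n,p)$ be independent of them, and let $\xi=0$.*

*(a) Suppose $\rho$ has compact support and $\theta:=\sup_\Pi\rho(\Pi)<1$, where $\Pi$ ranges over affine hyperplanes of $\mathbb R^\ell$. Fix $\varepsilon\in(0,1)$.*

- *If $np\ge\frac{1+\varepsilon}{1-\theta}\log n$, then w.h.p. every 2-critical point is exact.*
- *If $np\le\frac{1-\varepsilon}{1-\theta}\log n$, then w.h.p. some global minimizer is not exact.*

*(b) If $\rho$ is a nondegenerate Gaussian and $np\ge(\log n)^{34}$, then w.h.p. every 2-critical point is exact.*

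For a compactly supported density $\theta=0$, so $k=\ell+1$ and $(\frac12+\varepsilon)n\log n$ random distances suffice.

For a connected graph, let $\mathbb E_{j\sim i}$ average over the neighbours of $i$, and put $(Tf)_i=\mathbb E_{j\sim i}f_j$. Let $\alpha$ be the largest absolute value of an eigenvalue of $T$ other than the trivial eigenvalue 1. Let $\pi$ be the probability vector proportional to the degrees, and let $\mathbb E_G$ average over oriented edges. Put
$$\nu=\max|\xi_{ij}|,\qquad e_{ij}=|x_i-x_j|^2-|y_i-y_j|^2 .$$

**Theorem 2 (expanders and noise).** *For all $\gamma,M>0$ there are $\alpha_0,K>0$, depending only on $k,\ell,\gamma,M$, with the following property. Suppose that for every vertex $i$*
$$\operatorname{Cov}_{j\sim i}(y_j)\succeq\gamma I_\ell,\qquad \mathbb E_{j\sim i}|y_j|^{25}\le M,\tag{1}$$
*and that $(\alpha+\nu)R^{33}\le\alpha_0$, where $R=1+\max_i|y_i|$. Then every 2-critical point satisfies*
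$$\sum_{i,j}\pi_i\pi_j\,e_{ij}^2\le K\,\mathbb E_G\,\xi_{ij}^2 .$$
*In particular, it is exact if $\xi=0$.*

**Theorem 3 (no condition on neighbourhoods).** *For all $M,\varepsilon>0$ there is $\alpha_1>0$, depending only on $k,\ell,M,\varepsilon$, with the following property. If $\sum\pi_i|y_i|^6\le M$ and $\alpha+\nu\le\alpha_1$, then every 2-critical point satisfies $\sum\pi_i|x_i-y_i|^4\le\varepsilon$ after a rigid motion.*

Non-bipartite $d$-regular Ramanujan graphs have $\alpha\le2/\sqrt d$, so Theorem 3 needs only $O(n)$ distances.

The constants come from a compactness argument and are not explicit. The exponents 25, 33 and 34 are not optimized. Poor expanders, such as short-range geometric graphs, are not covered.

### The idea

Wang and Tayebi [1] escape the undesired critical points of a pose-estimation potential using finitely many jumps. Each jump rotates about the centroid of the landmarks, around an eigenvector of their covariance. Centering decouples translation from rotation, and the gain from a jump is explicit in the eigenvalues.

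We apply such moves to one point of the configuration at a time. Used directly, they give the following result, which needs no extra dimension.

**Proposition 4.** *Let $G$ be complete, $\xi=0$ and $k=\ell$. Let $x$ be 2-critical and not exact, and fix any orthonormal eigenbasis of its covariance. Then $F$ strictly decreases when some single point is reflected in the hyperplane through the centroid normal to one of these eigenvectors.*

A reflection of $\mathbb R^\ell$ is a half-turn of $\mathbb R^{\ell+1}$. With an extra dimension the jump becomes a path, as noticed for one example in [3], and we can test the Hessian on its initial velocity.

Section 2 uses these rotations to solve the problem for arbitrary probability measures. Section 3 transfers this to expanders, showing that most points are nearly correct. Section 4 removes the remaining error.

The dimension count and the propagation of zero curvature in Section 2 have finite counterparts in [5]. That proof uses a largest diagonal entry of a finite matrix, and we need a version for general measures. Least-squares residuals appear in [3, 4], and Procrustes alignment is standard [11]. Abdalla et al. [12] showed that expansion gives a benign landscape for the Kuramoto model.

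## 2. The problem for probability measures

In this section $k\ge\ell$. Let $\omega=(X,Y)\in\mathbb R^k\times\mathbb R^\ell$ have law $\mu$, with mean zero and finite fourth moments. Primes denote an independent copy, and $\mathbb E'$ averages over that copy. Let $C=\mathbb E XX^\top$ have eigenvalues $c_1\ge\dots\ge c_k$, and put $c=c_\ell$. Define
$$e=|X-X'|^2-|Y-Y'|^2,\qquad B(\omega,\omega')=eI+2(X-X')(X-X')^\top,$$
$$w(\omega)=\mathbb E'e,\qquad H(\omega)=\mathbb E'B=wI+2C+2XX^\top .$$
These are polynomials, and $B(\omega,\omega)=0$. For scalar functions $f,g$ and $\mathbb R^k$-valued functions $v,\tilde v$ in $L^4(\mu)$, set
$$L(f,g)=\tfrac12\mathbb E[e(f-f')(g-g')],$$
$$Q(v,\tilde v)=\tfrac12\mathbb E[(v-v')^\top B(\tilde v-\tilde v')]=\mathbb E[v^\top H\tilde v]-\mathbb E[v^\top B\tilde v'].$$

Call $\mu$ *critical* if $L(X\cdot u,\cdot)=0$ for all $u\in\mathbb R^k$, and *2-critical* if also $Q\succeq0$. Both forms are continuous on $L^4$, so it suffices to test these conditions on bounded continuous functions.

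With $a=|X|^2-|Y|^2$ we have $e=a+a'-2(X\cdot X'-Y\cdot Y')$. Hence
$$\mathbb Ee^2=\mathbb E(a+a')^2+4\,\mathbb E(X\cdot X'-Y\cdot Y')^2,\tag{2}$$
and, for $f,g$ of mean zero,
$$L(f,g)=\mathbb E[wfg]+2\,\mathbb E[fX]\cdot\mathbb E[gX]-2\,\mathbb E[fY]\cdot\mathbb E[gY].\tag{3}$$
Summing over coordinates gives $\sum_sL(X_s,X_s)-\sum_tL(Y_t,Y_t)=\frac12\mathbb Ee^2$. So a critical $\mu$ satisfies
$$\sum_tL(Y_t,Y_t)=-\tfrac12\mathbb Ee^2.\tag{4}$$

If $\mu$ is 2-critical and $\mathbb Ee^2>0$, then $C\succ0$. Otherwise $X\cdot u=0$ a.s. for some unit $u$. Then $L(f,f)=Q(fu,fu)\ge0$ for all $f$, contradicting (4).

**Lemma 5.** *Suppose $\mu$ is critical, $C\succ0$, $\mathbb Ee^2>0$, and $w\ge-2c$ a.s. Then there is $u_*\ne0$ with $Cu_*=cu_*$ such that $w=-2c$ a.s. on $\{X\cdot u_*\neq0\}$.*

*Proof.* Write $Y=\hat Y+Z$, where $\hat Y$ is linear in $X$ and $\mathbb EZX^\top=0$. Choose coordinates in $\mathbb R^\ell$ so that $\mathbb E\hat Y\hat Y^\top=\operatorname{diag}(m_1\ge\dots\ge m_\ell)$. Put $s_t=\mathbb EZ_t^2$.

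The four terms of
$$X\cdot X'-Y\cdot Y'=(X\cdot X'-\hat Y\cdot\hat Y')-\hat Y\cdot Z'-Z\cdot\hat Y'-Z\cdot Z'$$
are orthogonal in $L^2(\mu\otimes\mu)$. The kernels $X\cdot X'$ and $\hat Y\cdot\hat Y'$ define symmetric operators on the space of linear functions of $X$. Their spectra are $(c_t)$ and $(m_1,\dots,m_\ell,0,\dots,0)$. The Hoffman–Wielandt inequality therefore gives
$$\mathbb E(X\cdot X'-Y\cdot Y')^2\ge\sum_{t\le\ell}\big[(c_t-m_t)^2+2m_ts_t+s_t^2\big]\ge2\sum_{t\le\ell}c_ts_t\ge2c\sum_ts_t .$$
By criticality, (4) and (2),
$$\sum_tL(Z_t,Z_t)=-\tfrac12\mathbb Ee^2\le-4c\sum_t\mathbb EZ_t^2 .$$
Since $\mathbb Ee^2>0$, we have $Z\ne0$. So some nonzero $f=Z_t$ satisfies $L(f,f)\le-4c\,\mathbb Ef^2$.

Consider the functions $g=X\cdot u+\lambda f$, with $\lambda\in\mathbb R$ and $u$ in the span of the first $\ell$ eigenvectors of $C$. They form a space of dimension $\ell+1$, so some nonzero $g$ has $\mathbb E[gY]=0$. For this $g$, (3) gives
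$$0\le\mathbb E[(w+2c)g^2]=\lambda^2\big(L(f,f)+2c\,\mathbb Ef^2\big)-2u^\top C(C-cI)u .$$
Both terms on the right are nonpositive, so both vanish. Thus $\lambda=0$, $Cu=cu$, and $(w+2c)(X\cdot u)^2=0$ a.s. ∎

*Proof of Proposition 4.* Center $x$ and $y$, and let $\mu$ be the empirical law of $(x_i,y_i)$. It is 2-critical with $\mathbb Ee^2>0$, so $C\succ0$.

There are an index $i$ and a basis vector $u$ with $Cu=cu$, $w_i\le-2c$ and $x_i\cdot u\neq0$. If some $w_i<-2c$, this follows because the $i$-th diagonal Hessian block, a positive multiple of $w_iI+2C+2x_ix_i^\top$, is positive semidefinite. Otherwise it follows from Lemma 5 by expanding $u_*$ in the basis.

Since $\nabla F=0$, moving $x_i$ by $h$ changes $F$ by
$$n\big[2w_i|h|^2+4h^\top Ch+(|h|^2+2h\cdot x_i)^2\big]-|h|^4 .$$
The last term removes the contribution of $j=i$. For the reflection $h=-2(x_i\cdot u)u$, the change is $2n(w_i+2c)|h|^2-|h|^4<0$. ∎

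**Theorem 6.** *If $k>\ell$ and $\mu$ is 2-critical, then $e=0$ a.s.*

*Proof.* Suppose $\mathbb Ee^2>0$, so that $C\succ0$.

*Step 1: $H\succeq0$ on the support.* Let $D$ be a ball shrinking to a point $\omega_0$ of the support, and let $v=1_Du$ with $u$ constant. Since $B(\omega_0,\omega_0)=0$, we get $0\le Q(v,v)/\mu(D)\to u^\top H(\omega_0)u$.

*Step 2: rotate one point.* Take the plane spanned by eigenvectors $\ell$ and $\ell+1$ of $C$. Let $u(\omega)$ be the unit direction in which $X$ moves under rotation of this plane about the origin. If $X$ does not move, take a fixed unit vector of the plane. Then $u(\omega)\perp X$, so a.s.
$$0\le u^\top Hu=w+2u^\top Cu\le w+2c .$$
Lemma 5 now supplies $u_*$. The set $A=\{X\cdot u_*\ne0\}$ has positive measure. Almost surely on $A$ we have $w=-2c$, hence $u^\top Hu=0$, hence $Hu=0$.

*Step 3: consequences of zero curvature.* Call $\omega_0=(x_0,y_0)\in A$ *good* if, with $u_0=u(\omega_0)$, the sets
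$$A_\epsilon=\{\omega\in A:|\omega-\omega_0|+|u(\omega)-u_0|<\epsilon\}$$
have positive measure for all $\epsilon>0$. A finite Borel measure on a Euclidean space is carried by its support, so almost every point of $A$ is good.

Let $\omega_0$ be good and put $v_\epsilon=1_{A_\epsilon}u/\mu(A_\epsilon)$. Then $Hv_\epsilon=0$ and $\mathbb E|v_\epsilon|=1$. As $\epsilon\to0$, for every bounded $v$,
$$Q(v_\epsilon,v_\epsilon)\to0,\qquad Q(v_\epsilon,v)\to-\mathbb E'[u_0^\top B(\omega_0,\omega')v'].$$
By Cauchy–Schwarz for $Q$, the second limit is zero. Hence $B(\omega_0,\omega')u_0=0$ for almost every $\omega'$. Since $x_0\perp u_0$, this reads
$$e(\omega_0,\omega')\,u_0+2(X'\cdot u_0)(X'-x_0)=0 .$$
Also $X\cdot u_0$ has mean zero and positive variance. We conclude:

> $(*)$ Almost surely $X$ lies in the hyperplane $u_0^\perp$ or on the line $x_0+\mathbb Ru_0$. Both open half-lines of this line starting at $x_0$ have positive probability.

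*Step 4: contradiction.* Fix a good $\omega_0$. Since $x_0\cdot u_*\ne0$, the function $x\mapsto x\cdot u_*$ has no zero on at least one of the two half-lines. That half-line therefore contains the point $x_1$ of some good $\omega_1$. Put $u_1=u(\omega_1)$.

We have $x_1\cdot u_1=0$ and $x_1\cdot u_0\ne0$. So the lines $x_0+\mathbb Ru_0$ and $x_1+\mathbb Ru_1$ meet only at $x_1$.

By $(*)$ for $\omega_1$, both open halves of the second line carry mass. By $(*)$ for $\omega_0$, both must meet $u_0^\perp$. By convexity $x_1\in u_0^\perp$, a contradiction. ∎

## 3. Proof of Theorem 3

For functions on vertices, $\mathbb E$ and $\|\cdot\|_p$ refer to $\pi$. We write $\mathbb E_\otimes$ for the average over $\pi\otimes\pi$, and $\|\cdot\|_G$ for the $L^2$ norm under $\mathbb E_G$. The definition of $\alpha$ gives
$$\|Tf-\mathbb Ef\|_2\le\alpha\|f\|_2,\qquad|\mathbb E_Gf_ig_j-\mathbb Ef\,\mathbb Eg|\le\alpha\|f\|_2\|g\|_2 .\tag{5}$$
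The operator $T-\mathbb E$ has norm at most 2 on $L^1$. By Riesz–Thorin interpolation,
$$\|Tf-\mathbb Ef\|_{4/3}\le(2\alpha)^{1/2}\|f\|_{4/3}.\tag{6}$$

For vector-valued functions write $v_{ij}=v_i-v_j$. Put $r_{ij}=e_{ij}-\xi_{ij}$ and $b_i=1+|y_i|$. A 2-critical point satisfies, for all $v$,
$$\mathbb E_G[r_{ij}\,x_{ij}\cdot v_{ij}]=0,\qquad\mathbb E_G[r_{ij}|v_{ij}|^2+2(x_{ij}\cdot v_{ij})^2]\ge0 .\tag{7}$$
Taking $v$ supported at one vertex gives
$$\mathbb E_{j\sim i}[r_{ij}x_{ij}]=0,\qquad\mathbb E_{j\sim i}[r_{ij}I+2x_{ij}x_{ij}^\top]\succeq0 .\tag{8}$$
Constants in $\lesssim$ depend only on $k,\ell,M$, and in Section 4 also on $\gamma$.

Suppose Theorem 3 fails. Then there is a sequence of counterexamples with $\alpha,\nu\to0$. Translate so that $\mathbb Ex=\mathbb Ey=0$. We still have $\|b\|_6\lesssim1$.

**A moment bound.** Taking $v=x$ in (7) and applying Cauchy–Schwarz gives $\mathbb E_G|x_{ij}|^4\le\mathbb E_Gq_{ij}^2\lesssim1$. Since $\mathbb E_G|x_{ij}|^2\ge2(1-\alpha)\|x\|_2^2$, we get $\|x\|_2\lesssim1$.

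Expanding and using Young's inequality,
$$\big|r_{ij}x_{ij}-|x_i|^2x_i\big|\le\tfrac12|x_i|^3+O\big(|x_j|^3+|q_{ij}|^{3/2}\big).$$
So (8) gives $|x|^3\lesssim T|x|^3+b^3+Tb^3$ at every vertex. Take $L^2$ norms, and use (5) and $\|x\|_3^2\le\|x\|_2\|x\|_6$:
$$\|x\|_6^3\lesssim\|x\|_6^{3/2}+\alpha\|x\|_6^3+1 .$$
Hence $\|x\|_6\lesssim1$ once $\alpha$ is small.

**Passing to the limit.** Along a subsequence, the law of $(x_i,y_i)$ under $\pi$ converges weakly to a centered law $\mu$ with finite sixth moments. The joint laws of the two ends of a random edge are tight, and by (5) they converge to $\mu\otimes\mu$.

The sixth-moment bound gives convergence of the integrals of all continuous functions of at most quartic growth. So we may pass to the limit in (7) with $v_i=v(x_i,y_i)$, for any bounded continuous $v$. This shows that $\mu$ is 2-critical.

By Theorem 6, (2) and continuity, $X\cdot X'=Y\cdot Y'$ for all pairs of points in the support of $\mu$. Hence $OX=Y$ a.s. for some orthogonal $O$. Along the subsequence $\mathbb E|Ox-y|^4\to0$, a contradiction. ∎

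## 4. Proof of Theorem 2

Consider any sequence of instances satisfying (1), with $(\alpha+\nu)R^{33}\to0$, and any 2-critical points $x$. It suffices to prove that eventually $\mathbb E_\otimes e^2\lesssim\|\xi\|_G^2$. All estimates below are for sufficiently late terms of the sequence.

Averaging (1) gives $\mathbb E|y|^{25}\le M$. We may therefore center $y$, changing $M$ and $R$ only by bounded factors. Center $x$ too, and apply to it the orthogonal map that minimizes $\|x-y\|_2$. Write
$$z_i=x_i-y_i=(\delta_i,h_i)\in\mathbb R^\ell\times\mathbb R^{k-\ell}.$$
Section 3 gives $\|z\|_2\to0$ and $\|z\|_6\lesssim1$, so $\|z\|_3\to0$.

Optimality of the alignment makes the $k\times k$ matrix $\mathbb Exy^\top$ symmetric. Thus $\mathbb Ehy^\top=0$, and the $\ell\times\ell$ matrix $\Delta=\mathbb E\delta y^\top$ is symmetric and tends to 0. By (1) and the law of total variance, $\Sigma=\mathbb Eyy^\top\succeq\gamma I_\ell$. So $S=\Sigma+\Delta\succeq\frac\gamma2I_\ell$.

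Define
$$a_i=|x_i|^2-|y_i|^2,\qquad U_i=|a_i|+|\delta_i|,\qquad N=\|U\|_2,$$
$$g_{ij}=|x_i-y_j|^2-|y_i-y_j|^2=a_i-2y_j\cdot\delta_i .$$
Then
$$e_{ij}=g_{ij}+g_{ji}-2z_i\cdot z_j,\qquad|g_{ij}|\le2b_jU_i,\qquad|z_i|^2=g_{ii}\le2b_iU_i .\tag{9}$$
By Hölder's inequality,
$$\|z\|_3^2\lesssim N,\qquad\|z\|_4^4\le4R^2N^2,\qquad\mathbb E_\otimes e^2\lesssim N^2.\tag{10}$$
It remains to prove $N\lesssim\|\xi\|_G$.

### The measured distances control the error

**Lemma 7.** $N\lesssim\|e\|_G$.

*Proof.* Let $\bar y_i$ and $\Sigma_i$ be the mean and covariance of $y_j$ over $j\sim i$. By (1), $|\bar y_i|\lesssim1$ and
$$\mathbb E_{j\sim i}\,g_{ij}^2=(a_i-2\bar y_i\cdot\delta_i)^2+4\delta_i^\top\Sigma_i\delta_i\gtrsim U_i^2 .$$
Put $V=bU$. By (9),
$$\|e\|_G^2\ge\tfrac12\mathbb E_G(g_{ij}+g_{ji})^2-4\,\mathbb E_G(z_i\cdot z_j)^2\ge\mathbb E_Gg_{ij}^2-20\,\mathbb E_GV_iV_j .$$
With (5), this gives
$$N^2\lesssim\|e\|_G^2+(\mathbb EV)^2+\alpha R^2N^2.\tag{11}$$

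To bound $\mathbb EV$, let $\kappa$ be the supremum of $|\mathbb E_\otimes[e_{ij}\phi_i\psi_j]|$ over all functions with $|\phi|,|\psi|\le b$. By (9) and (10), $e_{ij}$ is a sum of $O(1)$ products $f_i\tilde f_j$ with $\|f\|_2\|\tilde f\|_2\lesssim N$. Also $\mathbb E_G[|e_{ij}|b_ib_j]\le\|e\|_G\|b\|_4^2$. So (5) gives
$$\kappa\lesssim\|e\|_G+\alpha R^2N.\tag{12}$$

Direct computation from (9) gives
$$\sum_j\pi_je_{ij}=a_i+\mathbb Ea,\qquad\sum_j\pi_je_{ij}y_j=\mathbb E[ay]-2(S\delta_i+\Delta y_i).$$
Test with $\psi=1$ and with each coordinate of $y$, taking $\phi_i=\pm b_i$ with matching signs. The first identity gives $\mathbb E[b|a+\mathbb Ea|]\le\kappa$. Hence $2|\mathbb Ea|\le\kappa$ and $\mathbb E[b|a|]\lesssim\kappa$. The second then gives
$$\mathbb E\big[b\,|S\delta+\Delta y|\big]\lesssim\kappa .$$
In particular, the matrix $\mathbb E[(S\delta+\Delta y)y^\top]=S\Delta+\Delta\Sigma$ has norm $O(\kappa)$. Its Frobenius inner product with $\Delta$ is at least $\gamma\|\Delta\|_F^2$. So $\|\Delta\|_F\lesssim\kappa$, and then $\mathbb E[b|\delta|]\lesssim\kappa$.

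Thus $\mathbb EV\lesssim\kappa$. Insert this and (12) into (11), and use $\alpha R^2\to0$. ∎

### A misplaced vertex has misplaced neighbours

The next lemma uses the extra dimension again. It prevents a vertex from being trapped on the wrong side of correctly placed neighbours.

**Lemma 8.** *Fix $i$, and put $t=|z_i|$ and $s=(T|z|^3)_i^{1/3}+\nu$. Then*
$$t^3\lesssim b_i^3(b_i+t)^2s .$$

*Proof.* We may assume $s\le t$. Put $D=b_i+t$ and $\tau=D^2s$. Since $s\le D$, we have $Ds\le\tau^{2/3}$.

We compare (8) with the conditions obtained by putting every neighbour at its true position. Note that
$$r_{ij}-g_{ij}=-2(x_i-y_j)\cdot z_j+|z_j|^2-\xi_{ij}.$$
Under the average over $j\sim i$:

- $x_i-y_j$ and $x_{ij}$ have $L^3$ norm $O(D)$, and $z_j$ has $L^3$ norm at most $s$;
- $g_{ij}$ has $L^{3/2}$ norm $O(D^2)$, and $r_{ij}-g_{ij}$ has $L^{3/2}$ norm $O(Ds)$.

Put $\bar g=\mathbb E_{j\sim i}\,g_{ij}=2(y_i-\bar y_i)\cdot\delta_i+t^2$. The first condition in (8) and Hölder's inequality give
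$$\big|\bar g\,(x_i-\bar y_i)+2\Sigma_i\delta_i\big|=\big|\mathbb E_{j\sim i}[g_{ij}(x_i-y_j)]\big|\lesssim\tau.\tag{13}$$
The last $k-\ell$ coordinates of (13) give $|\bar g||h_i|\lesssim\tau$.

Let $\bar g_-=\max(-\bar g,0)$. Testing the second condition in (8) on the $k$-th coordinate vector gives
$$\bar g_-\lesssim|h_i|^2+Ds\le|h_i|^2+\tau^{2/3}.$$
Multiplying by $\bar g_-^2$ yields $\bar g_-^3\lesssim\tau^2+\tau^{2/3}\bar g_-^2$. Hence $\bar g_-\lesssim\tau^{2/3}$.

Now take the inner product of the vector in (13) with $z_i$. Since $(x_i-\bar y_i)\cdot z_i=(\bar g+t^2)/2$, we get
$$\bar g^2+|\delta_i|^2\lesssim\tau t+\tau^{2/3}t^2 .$$
The formula for $\bar g$ also gives $t^2\lesssim b_i(|\bar g|+|\delta_i|)$. Therefore $t^4\lesssim b_i^2(\tau t+\tau^{2/3}t^2)$, which implies $t^3\lesssim b_i^3\tau$. ∎

**Lemma 9.** *For each fixed $\eta\in(0,1)$, we have $\mathbb E\big[|z|^4\,1_{|z|>\eta}\big]\le o(1)\,N^2$.*

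*Proof.* Constants here may depend on $\eta$. Suppose $|z_i|>\eta$. Then $b_i+|z_i|\le2b_i|z_i|/\eta$, so Lemma 8 gives
$$|z_i|\lesssim b_i^5\big((T|z|^3)_i^{1/3}+\nu\big).$$
Since $R^5\nu\to0$, the noise term can be absorbed on the left. With $f=T|z|^3-\mathbb E|z|^3$, we obtain
$$|z_i|^3\lesssim b_i^{15}\big(|f_i|+\|z\|_3^3\big).$$

If $|f_i|\ge\|z\|_3^3$, then $|z_i|^4\lesssim R^{20}|f_i|^{4/3}$. Otherwise $|z_i|^4\le|z_i|^5/\eta\lesssim b_i^{25}\|z\|_3^5$. Sum over $i$, using (6), (10) and $\mathbb Eb^{25}\lesssim1$:
$$\mathbb E\big[|z|^41_{|z|>\eta}\big]\lesssim R^{20}\alpha^{2/3}\|z\|_4^4+\|z\|_3^5\lesssim\big((\alpha R^{33})^{2/3}+\|z\|_3\big)N^2 .$$
The factor in front of $N^2$ tends to 0. ∎

### Conclusion

Take $v_i=(2\delta_i,h_i)$ in (7). With $\beta_{ij}=|\delta_i-\delta_j|^2$ we have $x_{ij}\cdot v_{ij}=e_{ij}+\beta_{ij}$. Thus $\mathbb E_G[(e-\xi)(e+\beta)]=0$, which is equivalent to
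$$\|e\|_G^2+\|e-\xi+\beta\|_G^2=\|\xi\|_G^2+\|\beta\|_G^2 .$$
By Lemma 9,
$$\|\beta\|_G^2\le16\,\mathbb E|\delta|^4\le16\big(\eta^2+o(1)\big)N^2 .$$
Lemma 7 now gives
$$N^2\lesssim\|\xi\|_G^2+\big(\eta^2+o(1)\big)N^2,$$
with an implied constant independent of $\eta$. Choose $\eta$ small and absorb the last term. Then $N\lesssim\|\xi\|_G$, and (10) completes the proof. ∎

## 5. Proof of Theorem 1

We use two classical facts. For fixed $\varepsilon>0$, the graph $G(n,p)$ is w.h.p. connected if $np\ge(1+\varepsilon)\log n$, and w.h.p. has an isolated vertex if $np\le(1-\varepsilon)\log n$.

In the first case, Hoffman, Kahle and Paquette [10, Theorem 1.1] prove that $\alpha=O((np)^{-1/2})$ w.h.p.

**(a), above the threshold.** The points lie in a fixed ball, and their empirical laws converge weakly to $\rho$ almost surely. Condition on such a sequence of points. As $R$ is bounded and $\alpha\to0$, we only need to verify the covariance bound in (1).

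Choose $\theta'\in(\theta,1)$ with $(1+\varepsilon)(1-\theta')>1-\theta$. There is $s>0$ such that, for all large $n$, every hyperplane has at most $\theta'n$ points within distance $2s$. Otherwise, letting $s\to0$ and passing to a convergent subsequence of hyperplanes, we would find a hyperplane of $\rho$-measure at least $\theta'$.

Fix a finite family $\mathcal P$ of hyperplanes, independent of $n$, with the following property. For each hyperplane meeting the ball, its distance function is within $s$ of that of some member of $\mathcal P$, uniformly on the ball.

For a vertex $i$ and $\Pi\in\mathcal P$, count the neighbours of $i$ at distance more than $2s$ from $\Pi$. This count is binomial with mean
$$\lambda\ge((1-\theta')n-1)p\ge(1+\varepsilon')\log n$$
for some fixed $\varepsilon'>0$. By Chernoff's bound, it is at most $t\lambda$ with probability at most $\exp(-\lambda(1-t+t\log t))$. This is $o(1/n)$ for a small fixed $t>0$. Chernoff's bound also shows that w.h.p. all degrees are at most $4np$.

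Take a union bound over $i$ and $\mathcal P$. W.h.p., for every vertex and every hyperplane meeting the ball, a fixed positive fraction of the neighbours lie at distance more than $s$ from the hyperplane. Applying this to hyperplanes through $\bar y_i$ gives $\Sigma_i\succeq\gamma I$ for a fixed $\gamma>0$. Theorem 2 applies.

**(a), below the threshold.** Choose a hyperplane $\Pi$ with $\rho(\Pi)$ sufficiently close to $\theta$. W.h.p. the number $m$ of points off $\Pi$ is $(1-\rho(\Pi)+o(1))n$, and $mp\le(1-\varepsilon/2)\log m$. The graph induced on these points therefore has an isolated vertex w.h.p.

All neighbours of that vertex lie in $\Pi$. Reflecting it in $\Pi$ preserves every measured distance and changes its distance to every other point off $\Pi$. The resulting configuration has $F=0$ and is not exact.

**(b).** W.h.p. $R=O(\sqrt{\log n})$, so $\alpha R^{33}=O((\log n)^{-1/2})$.

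Let $f$ be the constant 1, a coordinate, a product of two coordinates, or $|y|^{25}$. Its empirical mean converges to $\int f\,d\rho$. Given the points, Bernstein's inequality bounds the probability that $\sum_{j\sim i}f(y_j)$ deviates from its mean by more than $tnp$ by
$$2\exp\big(-\Omega(t^2np/R^{50})\big)=o(1/n),$$
for each fixed $t\in(0,1)$.

Thus all these neighbourhood averages converge in probability to their Gaussian values, uniformly in $i$. Condition (1) holds w.h.p. with fixed $\gamma$ and $M$, and Theorem 2 applies. ∎
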